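# A short proof of Carmesin's constraint minor theorem, and its correct form for graphic matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin proved that a set of edges in a 3-connected graph is connected if and only if none of six constraint minors occurs. We prove this in about a page, from Menger's theorem and the existence of a contractible edge. The theorem was also stated for arbitrary graphic matroids, but in that form it fails for a graph on six vertices. We prove the correct statement for all graphic matroids, which needs two more obstructions.

## 1. Introduction

A *constraint graph* is a finite graph G with a set X of edges, which we call *marked*. Its *islands* are the components of the subgraph formed by the marked edges and their ends. The set X is *connected* if there is at most one island.

A *constraint minor* is obtained by contracting arbitrary edges and deleting unmarked edges. As in [3, §2], we also simplify: we discard loops and isolated vertices, and keep one edge of each parallel class, a marked one if possible. None of these operations increases the number of islands.

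Constraint matroids (M,X) and their constraint minors are defined in the same way. We call (M,X) *realisable* if M is the cycle matroid of a graph in which X is connected. Such a graph is a *realisation*. Constraint minors of realisable constraint matroids are realisable.

Carmesin's *six obstructions* are:

- the **constraint K₄**: K₄ with two disjoint edges marked;
- the **constraint wheel**: the wheel with four spokes, with two opposite rim edges marked;
- the four **constraint prisms**: two disjoint triangles joined by an unmarked perfect matching, with at least two marked edges in each triangle.

**Theorem 1** (Carmesin [3, Theorem 2.1]). *Let (G,X) be a constraint graph with G 3-connected. Then X is connected if and only if none of the six obstructions is a constraint minor of (G,X).*

Theorem 1.1 of [3], presented there as equivalent to Theorem 1, says that the same six obstructions characterise realisability for all graphic matroids. This is true for 3-connected matroids, but **false in general**. Take a hexagon t₁p₁t₂p₂t₃p₃ and mark t₁p₁, t₂p₂ and t₃p₃.

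- The **sun** is obtained by adding the unmarked triangle t₁t₂t₃.
- The **gear** is obtained by adding instead a new vertex, joined to t₁, t₂, t₃ by unmarked edges.

Neither is realisable, and neither contains any of the six obstructions (§3.1). The correct statement is the following.

**Theorem 2.** *A graphic constraint matroid is realisable if and only if it has no constraint minor isomorphic to the constraint matroid of one of the six obstructions, the sun or the gear.*

### Previous work

The only earlier proof of Theorem 1 that I know is Carmesin's [3, §§3–4]. It consists of twelve lemmas and six sublemmas. It uses Bixby's lemma, three auxiliary exceptional graphs, block trees, Tutte decompositions, and a second induction over graphs that are "3-connected along a bond".

Turner [4] quotes Carmesin's theorem for 3-connected matroids. With slightly different minor operations, he extends it to connected matroids with several constraints, under an additional hypothesis called colour-completeness. His list has nine sporadic obstructions and two infinite families. The sun belongs to one of these families, the radiolarians.

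### What is new

The proof of Theorem 1 keeps Carmesin's three intermediate goals, but reaches them much more directly.

1. The reduction to two islands is a single edge contraction. This replaces Lemmas 3.1 and 3.5 of [3] and their three exceptional graphs.
2. To find the wheel, we examine only the edges at one vertex outside the islands. This streamlines Lemmas 3.6 and 3.7 of [3]. The idea of using Bixby's lemma here is Carmesin's.
3. Menger's theorem then gives K₄ or a prism directly. This replaces all of §4 of [3], including its second induction and its decompositions.

Section 2 contains the whole proof of Theorem 1, including the form of Bixby's lemma that we need. Section 3 deduces Theorem 2, which to my knowledge is new. No result of [3] or [4] is used.

## 2. Proof of Theorem 1

Graphs in this section are simple. We use Menger's theorem, including its fan version, and the following textbook fact (Tutte [5]; see [2, §9.4]).

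**(T)** *Every 3-connected graph with at least five vertices has an edge whose contraction leaves it 3-connected.*

A *link* is an edge joining two different islands. Links are unmarked. We also use two immediate observations.

**(A)** Contracting an edge lowers the number of islands by at most one. It lowers it only if the edge is a link or is an island by itself.

**(B)** In a connected graph, any nonempty family of disjoint connected vertex sets can be enlarged to a partition into connected sets, by adding the missing vertices one at a time.

The next lemma is a graph form of Bixby's lemma [1].

**Lemma 3.** *Let G be 3-connected with at least five vertices, and let e = uw be an edge such that G/e is not 3-connected. Then, in G − e, no set of at most two vertices separates two vertices of degree at least three.*

*Proof.* Since G/e is not 3-connected, some set {u,w,z} separates G. Split the other vertices into nonempty sets C and D with no edge between them. As G is 3-connected, G − e has a u–w path with interior in C and another with interior in D.

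Suppose that |S| ≤ 2 and G − e − S is disconnected. Since G − S is connected, G − e − S has exactly two components, U ∋ u and W ∋ w. The two paths force S = {c,d} with c ∈ C and d ∈ D. By symmetry, assume z ∈ W. All neighbours of the set U ∩ C in G lie in {u,c}, so U ∩ C is empty. Likewise U ∩ D is empty. Hence U = {u}, and u has degree two in G − e. ∎

*Proof of Theorem 1.* Each obstruction has two islands, so none occurs if X is connected. Suppose that X is disconnected. Passing to a constraint minor, we may assume that no proper constraint minor of (G,X) is 3-connected with at least two islands.

**Step 1. There are exactly two islands.** Otherwise G has at least six vertices. Contract an edge given by (T). By (A), at least two islands remain, contrary to minimality.

**Step 2. If some vertex w lies in no island, then (G,X) is the constraint wheel.**

Here G has at least five vertices. Let u be any neighbour of w. By (A), G/uw has two islands, so it is not 3-connected. By Lemma 3, suppressing the vertices of degree two in G − uw gives a graph with no separator of size at most two. By minimality, this graph has only one island, whichever edges we contract to carry out the suppression.

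Only u and w can have degree two in G − uw. Deleting uw and, if necessary, suppressing w changes neither the islands nor the other edges at u. So u has exactly two other edges, and contracting either of them lowers the number of islands. By (A), each is a link or a one-edge island. In particular u lies in an island, so they are not both links. They share u, so they are not both one-edge islands. Thus:

> Every neighbour of w has degree three, and its other two edges are a one-edge island and a link.

As w has at least three neighbours, the islands are single edges ab and cd, and we may assume that a, b, c are adjacent to w. There is no sixth vertex, since {d,w} would separate it from a, b, c. There are exactly two links, one at a and one at b. Exactly one of them ends at c, so the other ends at d. Hence G − w is a 4-cycle. Since d has degree at least three, it is adjacent to w too. This is the constraint wheel.

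**Step 3. If the vertex sets A and B of the islands cover G, then the constraint K₄ or a constraint prism occurs.**

Suppose that we choose k ≥ 2 disjoint connected sets in G[A], and k in G[B]. Enlarge them by (B) to partitions of A and of B, and contract each part. The result has two islands with k vertices each, and we may delete any edges between the islands. So it suffices to choose sets with the right adjacencies, disregarding the marks.

*Case 1: G[A] and G[B] are both 2-connected.* By Menger's theorem there are three disjoint edges a₁b₁, a₂b₂, a₃b₃ with aᵢ ∈ A and bᵢ ∈ B. In G[A], take an a₁–a₃ path P through a₂. In G[A] − a₂, take a shortest path between the two components of P − a₂, and add its interior to one of them. Together with {a₂}, this gives three disjoint, pairwise adjacent connected sets, each containing one aᵢ. Do the same in G[B]. We obtain a constraint prism.

*Case 2: one of them, say G[A], is not 2-connected.* Let z be a cutvertex of G[A] or, if |A| = 2, its only edge. Let S be a component of G[A] − z, and let T be the union of the others. Since G − z is 2-connected, no set of at most one vertex of B separates S from T in G − z. By Menger's theorem, G[B] therefore contains two disjoint, possibly trivial, paths P and Q, each from a neighbour of S to a neighbour of T. The sets S and A ∖ S are connected, and each is adjacent to both P and Q. We obtain the constraint K₄. ∎

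## 3. Arbitrary graphic matroids

We call a constraint graph realisable if its constraint matroid is. A constraint graph is realisable exactly when its simplification is.

Suppose that a simple 2-connected graph G is the union of edge-disjoint subgraphs H and H′ that share exactly two vertices u, v, and that each has a further vertex. We call H and H′ *opposite sides* with *terminals* u, v. A *terminal path* is a path between the terminals. If e is a new edge uv, then H + e is 2-connected. A side is *short* if it is a path of length two.

A *flip* reattaches a side with its terminals exchanged. Whitney's theorem [6] says that two 2-connected graphs have the same cycle matroid if and only if they are related by a sequence of flips.

### 3.1 The obstructions

The six obstructions are 3-connected and admit no flip, so they are not realisable.

In the sun and the gear, the only 2-separators are the pairs {tᵢ,tᵢ₊₁}, with indices modulo 3. A flip there merely exchanges the two edges at pᵢ. So after any sequence of flips, the marked edges still join each pᵢ to exactly one of tᵢ, tᵢ₊₁. They could be connected only by sharing some tⱼ, but no tⱼ is adjacent to all three pᵢ. Hence the sun and the gear are not realisable. This proves the "only if" part of Theorem 2.

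Both additions are necessary. The sun is outerplanar, so it has no K₄ minor, whereas the other seven graphs do. The gear is a subdivision of K₄. Its only 3-connected minors arise by contracting one edge at each pᵢ, and their marked edges lie in a triangle. It does not contain the sun either, since both have nine edges and their ranks differ.

The deduction of Theorem 1.1 in [3] fails in its last paragraph. A realisation of Xᵢ + e, where e is the virtual edge of a 2-sum, may place one island of Xᵢ at each end of e. These islands need not be joined once e is removed.

### 3.2 The list is complete

Let (G,X) be a non-realisable constraint graph all of whose proper constraint minors are realisable. Suppose, for a contradiction, that its constraint matroid has none of the eight listed constraint minors.

By minimality, G is simple. It is also 2-connected. Otherwise we could realise its blocks separately and glue the realisations at one common vertex, chosen in the island of each realisation that has one.

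A *redrawing* of a side H is a graph on the same edges, with two terminals, that has the same edge sets of cycles and of terminal paths as H. Replacing H by a redrawing preserves the cycle matroid of G. Indeed, a cycle of G either lies in one side or consists of a terminal path in each. If K has the same cycle matroid as H + e, then K − e is a redrawing of H, with the ends of e as terminals.

**Claim 1.** *Every side contains a marked edge, and no side contains a terminal path all of whose edges are marked.*

*Proof.* Let H and H′ be opposite sides. If H′ has no marked edge, then H + e with e unmarked is a proper constraint minor. A realisation of it gives a redrawing of H with at most one island, and hence a realisation of (G,X). So every side has a marked edge.

Let f be a marked edge of H′. As H′ + e is 2-connected, f lies on a terminal path P of H′. Enlarge the two components of P − f to a partition of V(H′) by (B), and contract both parts. This shows that H + e with e marked is a proper constraint minor. So H has a redrawing in which every island contains a terminal. By symmetry, so does H′. If either side had a fully marked terminal path, these two redrawings together would realise (G,X). ∎

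**Claim 2.** *A 2-connected side H can be contracted to a triangle on its two terminals and a third vertex p, with exactly one marked edge, which is incident with p.*

*Proof.* By Claim 1, the terminals u, v remain distinct when all marked edges of H are contracted. Applying (B) in that contraction gives a partition of V(H) into connected sets U ∋ u and W ∋ v with no marked edge between them. By symmetry, assume that H[U] contains a marked edge f.

Contract W to v. The result is 2-connected, because H is 2-connected and H[U] is connected. So it has a cycle C through v and f. Enlarge the two components of C − v − f to a partition of U by (B), and contract both parts. ∎

**Claim 3.** *Of any two opposite sides, one is short.*

*Proof.* Suppose that neither H nor H′ is short, so that each has at least three edges. The blocks of each form a chain between the terminals. Thus G is a ring of these blocks, each attached to the rest at two terminals. A cycle of G lies in one block or consists of a terminal path in every block. Hence permuting or reversing blocks in the ring preserves the cycle matroid.

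Call a block *large* if it is not a single edge. Large blocks are 2-connected sides. If there were three, we could apply Claim 2 to them and contract all other blocks, obtaining the sun up to flips. So there are at most two.

Let L be a large block. We show that L has a redrawing with exactly one island, and that this island contains a terminal.

The side opposite to L can be reduced to a terminal path consisting of a marked edge x and an unmarked edge y. If it contains a large block, apply Claim 2 to that block, delete the edge between its terminals, and contract the other blocks of this side. Otherwise the side is a path, with edges of both kinds by Claim 1, and we contract all but one of each kind. The side contains H or H′, so the resulting constraint minor L + x + y is proper.

Let K be a realisation of L + x + y without isolated vertices. In K, any two edges lie on a common cycle, and the same holds in the subgraph formed by the edges of L. So both graphs are 2-connected. Their ranks differ by one, so exactly one vertex of K lies outside that subgraph, and its incident edges are x and y. Deleting this vertex gives a redrawing of L whose terminals are the other ends of x and y. Since x was a pendant edge of the only island of K, this redrawing is as required.

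Redraw each large block in this way. Then arrange the ring in the following order, omitting absent items: one large block, the marked single edges, the other large block, the unmarked single edges. Orient the first large block so that its island contains its last terminal, and the second so that its island contains its first terminal. This realises (G,X), a contradiction. ∎

**Conclusion.** The graph G is not a cycle, since the edges of a cycle can be reordered freely. So G is a subdivision of a loopless multigraph G° of minimum degree at least three.

By Claim 3, each edge of G° is subdivided at most once. Let Y be the set of subdivided edges, and let Z be the set of marked unsubdivided edges. By Claim 1, each edge of Y has exactly one marked half. A flip moves this half to whichever end we choose.

If G° has only two vertices, moving all marked halves to one of them realises (G,X). So G° has at least three vertices. A parallel pair or a 2-separator of G° would now give opposite sides of G neither of which is short. Hence G° is simple and 3-connected.

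For every S ⊆ Y, contracting the appropriate half of each edge of Y shows that (G°, Z ∪ S) is a constraint minor of (G,X). By Theorem 1,

> Z ∪ S is connected in G° for every S ⊆ Y.

If Z is nonempty, then Z forms one island, and every edge of Y has an end in it. Moving the marked halves to those ends realises (G,X).

So Z is empty, and any two edges of Y share an end. If all edges of Y have a common end, moving the marked halves there realises (G,X). Hence Y is a triangle t₁t₂t₃.

By Menger's theorem, G° has three paths from a fourth vertex to t₁, t₂, t₃ that are disjoint except at their start. All edges of G outside the subdivided triangle are unmarked. Delete those not on the three paths, and contract each path to one edge. The result is the gear up to flips. This contradiction proves Theorem 2. ∎
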